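# Infinitely many arithmetic 3-orbifolds are non-Haken

Claude

*Autonomous unpublished manuscript*

**Abstract.** We exhibit a cocompact arithmetic Kleinian group with an infinite chain of subgroups, each of index two in the one before, all of which have Serre's property FA. Thus there are infinitely many closed arithmetic hyperbolic 3-orbifolds that contain no essential 2-suborbifold. Our groups have torsion, and we do not settle the corresponding question for manifolds.

The main tool is a criterion, checked region by region on a link diagram, that excludes essential surfaces from a Dehn filling. It rests on equations analogous to those which Dunfield and Garoufalidis, following Kabaya, use to construct such surfaces. The criterion passes to covers, and it applies to a filling short enough to be arithmetic.

## 1. Introduction

Let $O=\mathbb H^3/\Gamma$ be a closed orientable hyperbolic 3-orbifold. It is called *Haken* if it contains an embedded essential 2-suborbifold. Cutting along such a suborbifold splits $\Gamma$ as a nontrivial amalgam or HNN extension. Hence $O$ is non-Haken whenever $\Gamma$ has *property FA*, meaning that every action of $\Gamma$ on a tree has a fixed point [Se]. For manifolds the two conditions are equivalent.

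The question we study is whether there are infinitely many *arithmetic* non-Haken examples. Dehn filling produces non-Haken manifolds in abundance [HT, H], and Agol used it to get ones of arbitrarily large Heegaard genus [A1]. However, Borel showed that only finitely many arithmetic orbifolds lie below a given volume [B]. So the fillings of one manifold cannot suffice, while Agol's fillings are generic and come with no arithmetic control. Passing to covers preserves arithmeticity but tends to create surfaces. Every closed hyperbolic 3-manifold has a Haken cover [A2], and even the arithmetic rational homology spheres in the tower of Calegari and Dunfield are Haken [CD]. We know of no published infinite family of closed arithmetic non-Haken examples, even among orbifolds.

Our main result supplies one. Let $E=\mathbb Q(w)$, where $w^3-w^2+3w-1=0$, and let $A$ be the quaternion algebra $\left(\frac{-1,\;w^2-1}{E}\right)$.

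**1.1. Theorem.** *There are cocompact arithmetic Kleinian groups $\Gamma_0>\Gamma_1>\Gamma_2>\cdots$, with invariant quaternion algebra $A$, such that each $\Gamma_{n+1}$ has index two in $\Gamma_n$ and each $\Gamma_n$ has property FA. In particular, there are infinitely many closed arithmetic non-Haken 3-orbifolds.*

This settles the question for orbifolds. It falls short of the question for manifolds, for reasons explained in Section 6.

### 1.2. Dehn filling

Building on Kabaya [K], Dunfield and Garoufalidis [DG] find essential surfaces in a whole family of Dehn fillings at once. They replace the gluing equations of the drilled manifold by the linear matching equations satisfied by orders of vanishing at an ideal point. They then add one equation for each filling slope. When the solutions form a single totally positive ray, there is a surface. They apply this to a link complement made from two ideal octahedra.

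We also work relative to a filling, but in the opposite direction, on manifolds assembled from many two-octahedron blocks. We write down analogous matching and filling equations and show that they have no nontrivial solution. Since we must exclude surfaces that do not come from ideal points, we write the equations for an arbitrary action on a tree.

Let $L$ be a link in a circle bundle, and let $W$ be the exterior of $L$ together with one fiber over each region $F$ of its diagram. A region has a number of corners $n(F)$ and a winding number $e(F)$. In the language of Section 2.2 we prove:

**1.3. Theorem.** *Suppose that $e(F)>n(F)$ for every region $F$. If $\pi_1W$ acts on a tree so that the meridians of $L$ and the filling slopes are elliptic, then the fibers are elliptic.*

The closest earlier work is [A1], which also drills out curves, cuts along pairs of pants, and refills. There the slopes must avoid a set, provided by Hatcher's theorem [H], that depends on the whole manifold. The hypothesis of Theorem 1.3 is explicit and local, so one fixed filling serves for infinitely many covers.

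### 1.4. The square weave

We apply Theorem 1.3 to a doubly periodic link lying over the square grid, with cone angle $\pi$ along each strand. Once the fibers are elliptic, an action on a tree gives a system of disjoint curves in the plane. A quarter-turn symmetry forces these curves to be closed, and this leads to a fixed point. The chain in Theorem 1.1 comes from the self-covers of the Euclidean orbifold $S^2(2,4,4)$.

### 1.5. Outline of contents

Section 2 fixes notation for trees and links, and Section 3 proves Theorem 1.3. In Section 4 we construct the groups and establish property FA. Section 5 shows that they are arithmetic lattices, proving Theorem 1.1. Section 6 discusses the limits of the method.

## 2. Trees and links in circle bundles

### 2.1. Actions on trees

Trees are simplicial with edges of length one, and we subdivide so that actions have no inversions. An isometry $g$ is either *elliptic*, fixing a vertex, or *hyperbolic*, translating an axis by $\ell(g)>0$.

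For hyperbolic $g$, let $\beta_g\colon T\to\mathbb R$ be projection to the axis followed by an arclength coordinate, so that $\beta_g(gx)=\beta_g(x)+\ell(g)$. We only use differences of values of $\beta_g$. For elliptic $g$, put $\ell(g)=0$ and $\beta_g=0$.

We use the following standard facts; see [Se, I.6], and [Ti] for (c).

(a) If $g$, $g'$ and $gg'$ are elliptic, then $g$ and $g'$ fix a common vertex. Finitely many subtrees that meet pairwise have a common vertex. In particular, a finitely generated group of elliptic elements fixes a vertex.

(b) If a finite-index subgroup fixes a vertex, so does the whole group. Triangle groups have property FA.

(c) A group of elliptic elements fixes either a vertex or a unique end. A group fixing an end has a homomorphism to $\mathbb Z$ whose kernel is its set of elliptic elements.

### 2.2. Links in circle bundles

Let $Y$ be a circle bundle, with oriented fibers, over a closed oriented surface. Let $L\subset Y$ be a link whose projection is a diagram with at least one crossing and with every region an open disc. Write $n(F)$ for the number of corners of a region $F$.

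The *walk* around $F$ is the following closed curve. Go counterclockwise around $F$, following $L$ above each side. At each corner, climb the fiber in the positive direction from the arriving strand to the departing one. In the solid torus above $F$, the walk is homotopic to a multiple of the fiber, and we call that multiple $e(F)$. Up to sign, $e(F)-n(F)/2$ is Turaev's gleam [Tu].

Let $C$ consist of one fiber over each region, and let $W$ be the exterior of $L\cup C$. It is a union of two ideal octahedra for each crossing [CT], though we will not need this. The boundary torus over $F$ carries the fiber $\lambda_F$ and the *filling slope* $\gamma_F$, which is the counterclockwise meridian of the deleted fiber. The walk represents $\gamma_F\lambda_F^{e(F)}$.

**2.3. Remark.** An ideal point of the deformation variety of $W$ gives an action on a tree [CS]. The translation length of a peripheral curve is then the absolute value of the order of its holonomy. The ellipticity hypothesis of Theorem 1.3 is thus the condition that defines the relative normal surface space in [DG, Section 7].

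## 3. Proof of Theorem 1.3

We need one lemma for the edges of the diagram and one for its crossings.

**3.1. Lemma.** *If isometries $g$ and $g'$ agree on a subtree, then $\ell(g)\beta_g-\ell(g')\beta_{g'}$ is constant on that subtree.*

**3.2. Lemma.** *Let $a,b,h$ act on a tree, with $a$ and $b$ elliptic. For $i,j\in\{0,1\}$, put $g_{ij}=b^jha^i$ and $k_{ij}=\ell(g_{ij})$. There are vertices $p\in\operatorname{Fix}(a)$ and $q\in\operatorname{Fix}(b)$ such that the numbers*
$$t_{ij}=\beta_{g_{ij}}(q)-\beta_{g_{ij}}(p)-\tfrac12k_{ij}$$
*satisfy*
$$\Big|\sum(-1)^{i+j}k_{ij}t_{ij}\Big|\le\tfrac12\sum k_{ij}^2 .$$
*Moreover, if every $k_{ij}$ is zero, then $\langle a,b,h\rangle$ fixes a vertex.*

We first deduce the theorem and then return to the lemmas.

*Proof of Theorem 1.3.* Let $T$ be the tree, and put $k_F=\ell(\lambda_F)$. Take the universal cover of $Y\setminus(L\cup C)$ and complete it along $L$, so that it is branched over $L$. We use three kinds of lifts.

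- A *chamber* is a component of the preimage of a region $F$. It is preserved by commuting deck transformations $h$ and $\gamma$ representing $\lambda_F$ and $\gamma_F$.
- A *wall* is a component of the preimage of an open edge of the diagram, with the lifted strands removed.
- A *node* is a lift of a point of $L$ lying over a crossing. Its stabilizer is generated by a meridian.

The fibers on the two sides of an edge cobound an annulus punctured once by $L$. So if a wall lies directly above a lifted strand, the two chambers it separates have fiber elements $h$ and $ha$, where $a$ is a meridian of that strand. If the wall lies directly below the strand, they are $h$ and $ah$.

At each crossing, choose a lifted arc of the fiber that climbs from a node $z$ to a node $z'$ on the other strand. Four chambers meet along this arc. Their fiber elements are $h$, $ha$, $bha$ and $bh$ in cyclic order, where $a$ and $b$ are meridians at $z$ and $z'$. Set $P(z)=p$ and $P(z')=q$, using the vertices from Lemma 3.2. As these vertices are fixed by the stabilizers of the nodes, $P$ extends to an equivariant map from all nodes to $T$.

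Lift the walk around $F$ to the boundary of a chamber. It passes through a sequence of nodes, and we record the change in $\beta_h\circ P$ at each step. Along a side, call this change the *shift* $s$. At a corner, write it as $t+k_F/2$ and call $t$ the *twist*. By equivariance, these numbers do not depend on the lift.

The lifted walk ends at the image of its starting point under $\gamma h^{e(F)}$. Since $\gamma$ is elliptic and commutes with $h$, it preserves $\beta_h$. This gives the *filling equation*
$$\sum_{\text{sides of }F}s+\sum_{\text{corners of }F}t=\big(e(F)-\tfrac12n(F)\big)k_F. \tag{3.3}$$

Next take an edge of the diagram, with regions $F$ and $F'$ on its two sides and corresponding shifts $s$ and $s'$. Lift it to a segment of a strand with meridian $a$. Then $P$ sends both ends of the segment into $\operatorname{Fix}(a)$, where $h$ and $ha$ agree. The two walks traverse the edge in opposite directions, so Lemma 3.1 gives the *matching equation*
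$$k_Fs+k_{F'}s'=0. \tag{3.4}$$

Finally, take a crossing. The walks of two opposite regions climb from $z$ to $z'$, and have twists $t_{ij}$. The walks of the other two climb from $z'$ to $g_{ij}z$, and have twists $-t_{ij}$. By Lemma 3.2,
$$\sum k_F\,t\le\tfrac12\sum k_F^2, \tag{3.5}$$
where both sums run over the four corners at the crossing.

Multiply (3.3) by $k_F$ and sum over all regions. The shifts cancel by (3.4), and (3.5) yields
$$\sum_F\big(e(F)-\tfrac12n(F)\big)k_F^2\le\sum_F\tfrac12n(F)\,k_F^2 .$$
Since $e(F)>n(F)$ for every $F$, all $k_F$ vanish. ∎

*Proof of Lemma 3.1.* For any edge $[x,y]$ of the tree,
$$\ell(g)\big(\beta_g(y)-\beta_g(x)\big)=\tfrac12\,d(x,gx)\,\big(d(x,gy)-d(y,gx)\big).$$
Indeed, if $g$ is hyperbolic and the edge lies on its axis, both sides equal $\pm\ell(g)$, with the same sign. Otherwise $d(x,gy)=d(y,gx)$ and both sides vanish. The right side depends only on the restriction of $g$ to the edge, which proves the lemma. ∎

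*Proof of Lemma 3.2.* Choose $p\in\operatorname{Fix}(a)$ and $q\in\operatorname{Fix}(b)$ to minimize $D+D'$, where $D=d(p,q)$ and $D'=d(q,hp)$. Each $g=g_{ij}$ satisfies $d(q,gp)=d(p,g^{-1}q)=D'$.

Say that $g$ *folds at $p$* if $[p,q]$ and $[p,g^{-1}q]$ have the same first edge. Say that it *folds at $q$* if $[q,p]$ and $[q,gp]$ have the same first edge.

Since $g^{-1}q=a^{-i}h^{-1}q$, folding at $p$ depends only on $i$. It cannot occur for both values of $i$. Otherwise $a$ would fix the common first edge, and moving $p$ along that edge would lower both $D$ and $D'$. Likewise, folding at $q$ depends only on $j$ and occurs for at most one value of $j$.

Hence one of the four elements, say $g_+$, folds at neither point. Only the *opposite* element $g_-$, obtained by changing both indices, can fold at both. Write $k_\pm$ and $t_\pm$ for their lengths and twists. If $D,D'>0$, then the translates of $[p,q]\cup[q,g_+p]$ under $\langle g_+\rangle$ form the axis of $g_+$, so
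$$k_+=D+D',\qquad t_+=\tfrac12(D-D'). \tag{3.6}$$

Now let $g=g_{ij}$ be hyperbolic. Put $k=\ell(g)$ and $x=\beta_g(q)-\beta_g(p)$, so its twist is $t=x-k/2$. Let $\rho$ be the sum of the distances from $p$ and $q$ to the axis. Then:

- $D\le\rho+|x|$, with equality unless $x=0$;
- $D'\le\rho+|k-x|$, with equality unless $x=k$.

So $D-D'=2t$ when $0<x<k$. Also $D-D'\le-k$ when $x\le0$, and $D-D'\ge k$ when $x\ge k$. In every case $t$ has the sign of $D-D'$.

The four products $k_{ij}t_{ij}$ therefore never have opposite signs. So it suffices to prove
$$|kt|+|k't'|\le\tfrac12(k^2+k'^2)$$
for each of the two pairs of opposite elements.

This is clear if both have $0\le x\le k$, for then $|t|\le k/2$. Elliptic elements contribute nothing. Suppose instead that a hyperbolic $g$ has $x<0$ or $x>k$. Then $x$ and $x-k$ are nonzero and have the same sign, so $g$ folds at both $p$ and $q$. Thus $g=g_-$. Moreover $D,D'>0$ and $|D-D'|=k_-$. By (3.6),
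$$|t_-|=\tfrac12\big(|x|+|k_--x|\big)\le\tfrac12(D+D')=\tfrac12k_+,\qquad |t_+|=\tfrac12k_- .$$
Hence $|k_-t_-|+|k_+t_+|\le k_-k_+\le\frac12(k_-^2+k_+^2)$, as required.

For the last claim, suppose all $k_{ij}$ vanish. By (3.6), either $D=0$ or $D'=0$. So $b$ has a common fixed vertex with $a$ or with $hah^{-1}$. By 2.1(a), $h$ has a common fixed vertex with each of $a$, $hah^{-1}$ and $b$. A second application of 2.1(a) gives a vertex fixed by $\langle a,b,h\rangle$. ∎

## 4. The square weave

Let $Y=\mathbb R^2\times\mathbb R/\mathbb Z$, with coordinates $(x,y,\theta)$. Let $\mathcal L$ be the union of the lines
$$\{(x,\,j,\,-2jx)\}\quad\text{and}\quad\{(i,\,y,\,2iy+\tfrac12)\},\qquad i,j\in\mathbb Z .$$
There is one strand over each line of the square grid, and the two strands over a crossing are half a turn apart.

Direct substitution shows that $\mathcal L$ is preserved by the orientation-preserving maps
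$$S(x,y,\theta)=(x,-y,-\theta),\qquad U(x,y,\theta)=(y,x,\tfrac12-\theta),$$
$$V(x,y,\theta)=(1-x,\,y,\,2y-\theta).$$
Let $G_*$ be the group they generate. It maps onto the full symmetry group of the grid, and this map is injective. For an element of the kernel adds an affine function to $\theta$. That function is integral on the grid, and hence is a constant integer.

In the walk around the unit square, $\theta$ increases by $0,2,2,0$ along the four sides and by $\frac12$ at each corner. So for every finite-index group $\Lambda$ of translations in $G_*$, each region of the link $\mathcal L/\Lambda\subset Y/\Lambda$ has
$$e(F)=6>4=n(F).$$

Let $\mathcal O$ be the orbifold with underlying space $Y$ and cone angle $\pi$ along $\mathcal L$. Let $\widetilde{\mathcal O}$ be its universal cover, with deck group $N$. For $G\le G_*$, let $\Gamma(G)$ be the group of all lifts of elements of $G$, so that
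$$1\to N\to\Gamma(G)\to G\to1 .$$
We write $\Gamma_*=\Gamma(G_*)$.

**4.1. Lemma.** *The function $x+y$ makes $\mathcal O$ a product $\mathcal S\times\mathbb R$, where $\mathcal S$ is an open annulus with infinitely many cone points of order two. It also fibers $\mathcal O/\mathbb Z^2$ over the circle, with fiber a torus with two cone points.*

*Proof.* The function $x+y$ has nonzero derivative along every strand. Choose a translation-invariant vector field, tangent to $\mathcal L$, along which $x+y$ has derivative one. Its flow is complete because $Y/\mathbb Z^2$ is compact, and the flow gives both statements. ∎

In particular, $\widetilde{\mathcal O}$ is a manifold, and $N$ is the free product of $\mathbb Z$ with infinitely many copies of $\mathbb Z/2$. Circle fibers over the regions have infinite order in $N$.

**4.2. Theorem.** *If $G\le G_*$ has finite index and contains a quarter turn of the plane, then $\Gamma(G)$ has property FA.*

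*Proof.* By 2.1(b), we may assume that $G$ preserves the orientation of the plane. It is then a $(2,4,4)$ triangle group. Let $\Lambda$ be its translation subgroup, and let $\Gamma=\Gamma(G)$ act on a tree $T$.

*Step 1: local groups fix vertices.* Let $W$ be the drilled manifold associated with $\mathcal L/\Lambda$. The map $\pi_1W\to\Gamma(\Lambda)$ kills the filling slopes and sends the meridians to involutions. By Theorem 1.3, the fibers over all regions are elliptic.

Call a component of the preimage in $\widetilde{\mathcal O}$ of a point of the plane a *leaf*. The stabilizer in $N$ of a leaf over a crossing is a group $\langle a,b,h\rangle$ as in Lemma 3.2. The stabilizer of any other leaf lies in such a group. So each of these stabilizers fixes a vertex of $T$. By 2.1(b), so does the stabilizer of each leaf in $\Gamma$.

*Step 2: a system of curves.* We use Dunwoody's construction of tracks [D]. Triangulate the plane by the barycentric subdivision of the grid. The group $G$ acts freely on its edges and triangles.

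We define an equivariant map $f\colon\widetilde{\mathcal O}\to T$ that is constant on leaves. Send each leaf over a vertex of the triangulation to a vertex of $T$ fixed by its stabilizer, making the choices equivariantly.

A component of the preimage of an open simplex is the product of that simplex with a leaf. It abuts exactly one leaf over each vertex of the simplex, and its stabilizer fixes the images of those leaves. So we can extend $f$ along geodesics over the edges, and onto tripods over the triangles. We do this so that the midpoints of edges of $T$ pull back to disjoint normal arcs in each triangle.

The group $N$ is transitive on the leaves over each point. Hence the $f$-preimage of the midpoints is the full preimage of a $G$-invariant, locally finite system $\mathcal C$ of disjoint curves in the plane. It is a two-sided surface in the simply connected manifold $\widetilde{\mathcal O}$, so its dual graph $T'$ is a tree. The map $f$ induces an equivariant map from the vertices of $T'$ to those of $T$.

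*Step 3: every curve of $\mathcal C$ is closed.* The quotient $\mathcal C/\Lambda$ is compact. So a curve that is not closed is preserved by a nontrivial translation, and stays within bounded distance of a straight line. Its image under a quarter turn stays near a perpendicular line. These two curves are distinct and must cross, which is impossible.

*Step 4: every element of $N$ is elliptic.* Fix a curve $c$ of $\mathcal C$. By Step 3, some line $x+y=\text{const}$ misses $c$. By Lemma 4.1, the preimage of this line in $\widetilde{\mathcal O}$ is connected and $N$-invariant. It therefore determines an $N$-invariant subtree of $T'$ containing no edge that lies over $c$.

The axis of any element of $N$ that is hyperbolic on $T'$ lies in every $N$-invariant subtree. As $c$ was arbitrary, such an axis has no edges at all. So every element of $N$ is elliptic on $T'$, and hence on $T$.

*Step 5: a fixed point.* Apply 2.1(c) to the action of $N$ on $T$. If $N$ fixes a vertex, then $G=\Gamma/N$ acts on the subtree $\operatorname{Fix}(N)$. It has a fixed point there by 2.1(b).

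Otherwise $N$ fixes a unique end, which is then fixed by $\Gamma$. The resulting homomorphism $\Gamma\to\mathbb Z$ kills $N$. It is trivial because $G$ has finite abelianization. So every element of $\Gamma$ is elliptic. Since $\mathcal O/G$ is compact, $\Gamma$ is finitely generated, and it fixes a vertex by 2.1(a). ∎

## 5. Proof of Theorem 1.1

We use the following criterion [MR, Theorem 8.3.2]. A Kleinian group of finite covolume is arithmetic if and only if:

- its invariant trace field has exactly one complex place;
- its traces are algebraic integers; and
- its invariant quaternion algebra is ramified at every real place.

We check it with three lemmas.

**5.1. Lemma.** *The group $\Gamma_*$ is isomorphic to a cocompact lattice in $\mathrm{PSL}_2\mathbb C$.*

**5.2. Lemma.** *The group $\Gamma_*$ is generated by an element $s$ of order four and involutions $r,u,v$ with the following properties.*

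(a) *Conjugation by $r$ or by $v$ inverts $s$. The involutions $r$ and $u$ are distinct and commute.*

(b) *The element $h=r(us)^2$ has infinite order, and conjugation by $v$ inverts it.*

(c) *The element $(vu)^2h^{-1}$ is an involution commuting with $h$.*

**5.3. Lemma.** *For some embedding $E\subset\mathbb C$, the lattice $\Gamma_*$ is conjugate into $A^\times/E^\times$.*

*Proof of Theorem 1.1.* The polynomial $w^3-w^2+3w-1$ is irreducible and has discriminant $-76$. Its only real root lies in $(0,1)$. So $E$ has exactly one complex place. At the real place, both $-1$ and $w^2-1$ are negative, so $A$ is ramified there.

By Lemma 5.3, the subgroup generated by the squares in $\Gamma_*$ lifts to the norm-one group of $A$. The invariant trace field is thus a subfield of the cubic field $E$. The invariant trace field of a lattice is never real [MR, Section 3.3], so it equals $E$. The invariant quaternion algebra is then $A$.

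By Theorem 4.2, $\Gamma_*$ has property FA, and hence so does its preimage in $\mathrm{SL}_2\mathbb C$. A two-dimensional representation of a group with property FA has algebraic integer eigenvalues [Se, I.6.2]. Therefore $\Gamma_*$ is arithmetic.

Identify the plane with $\mathbb C$. Let $G_n$ be generated by the quarter turn about the origin and the translations by $(1+i)^n\mathbb Z[i]$. Put $\Gamma_n=\Gamma(G_n)$. Each $\Gamma_{n+1}$ has index two in $\Gamma_n$. Each $\Gamma_n$ has finite index in $\Gamma_*$, and has property FA by Theorem 4.2. The quotient orbifolds have different volumes, so they are pairwise distinct. ∎

*Proof of Lemma 5.1.* Neither $G_*$ nor the free product $N$ has a nontrivial normal subgroup that is finite or cyclic. Hence neither does $\Gamma_*$.

By Lemma 4.1, $\Gamma_*$ has a normal subgroup of finite index $\Pi=\pi_1M$, where $M$ is a surface bundle with fiber of genus at least two. By Thurston's theorem [Th], there are three possibilities.

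1. The monodromy is periodic. Then the center of $\Pi$ is infinite cyclic and normal in $\Gamma_*$, which we have excluded.
2. The manifold $M$ has a nontrivial JSJ decomposition. Its Bass–Serre tree is preserved by all automorphisms of $\Pi$. So $\Gamma_*$ acts on this tree without a fixed point, contradicting Theorem 4.2.
3. The manifold $M$ is hyperbolic.

So $M$ is hyperbolic. By Mostow rigidity, conjugation on $\Pi$ gives a homomorphism $\Gamma_*\to\operatorname{Isom}(\mathbb H^3)$ extending the holonomy of $M$. Its kernel is finite and normal, hence trivial. Its image is a cocompact lattice. The image preserves orientation because $G_*$ preserves the orientation of $Y$. ∎

*Proof of Lemma 5.2.* We use chambers and walls in $\widetilde{\mathcal O}$, defined as in Section 3. Fix a chamber $\Omega=(0,1)^2\times\mathbb R$ over the unit square. Its stabilizer is generated by the elements that act on it as
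$$h(x,y,\theta)=(x,y,\theta+1),\qquad u(x,y,\theta)=(y,x,\tfrac12-\theta),$$
$$v(x,y,\theta)=(1-x,\,y,\,2y-\theta).$$
Thus $u$ and $v$ are involutions, and $v$ inverts $h$. Also
$$(vu)^2h^{-1}(x,y,\theta)=(1-x,\;1-y,\;\theta+2x-2y),$$
which is an involution commuting with $h$.

The closure of $\Omega$ contains the segment $\{(x,0,0)\}$ of a lifted strand. The map $S$ is a half turn about the corresponding strand of $\mathcal L$. So its two lifts that fix this segment are quarter turns. Let $s$ be the one that carries $\Omega$ across the wall $\{y=0,\ 0<\theta<1\}$.

Let $r$ be the lift of $(SU)^2\colon(x,y,\theta)\mapsto(-x,-y,\theta)$ that fixes the arc
$$\alpha=\{(0,0,\theta):0\le\theta\le\tfrac12\}.$$
It is an involution. Since $u$ preserves $\alpha$, it commutes with $r$. Both $r$ and $v$ preserve orientation and reverse the axis of $s$, so they invert $s$.

It remains to identify $h$ and to check generation. Let $t$ be the lift of $S$ that fixes the segment $\{(x,0,\frac12)\}$. Both $s$ and the involution $t$ carry $\Omega$ across the same wall. So $ts$ preserves $\Omega$ and covers the identity of $Y$. It raises the segment $\{(x,0,0)\}$ by one, so $ts=h$.

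The element $rs$ covers $(x,y,\theta)\mapsto(-x,y,-\theta)$ and fixes the point $(0,0,0)$. It carries $\Omega$ to the chamber along $\alpha$ that lies across the wall $\{x=0,\ |\theta|<\frac12\}$. Hence it preserves that wall and fixes the segment $\{(0,y,0)\}$. Conjugating by $u$ gives $t=u(rs)u$. Therefore
$$h=ursus=r(us)^2.$$

The group $\langle s,r,u,v\rangle$ thus contains the stabilizer of $\Omega$. This stabilizer is transitive on the walls of $\Omega$, and $s$ carries $\Omega$ across one of them. Any two chambers are joined by a sequence of walls. So $\langle s,r,u,v\rangle$ is transitive on chambers, and equals $\Gamma_*$. ∎

*Proof of Lemma 5.3.* Regard $\mathrm{PSL}_2\mathbb C$ as the complex quaternions of norm one, modulo sign. The involutions are the pure quaternions. By Lemma 5.2(a), after conjugation we have
$$s=\frac{1+\mathbf i}{\sqrt2},\qquad r=\mathbf k,\qquad u=c\,\mathbf i+d\,\mathbf j,\qquad c^2+d^2=1 .$$
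Multiplying out gives
$$h=r(us)^2=-cd+cd\,\mathbf i-c^2\mathbf j-d^2\mathbf k .$$
Since $h$ has infinite order, $cd\ne0$.

Because $v$ inverts $s$ and $h$, it is orthogonal to $\mathbf i$ and to $\operatorname{Im}h$. Thus $c^4+d^4\neq0$ and
$$v=\pm\frac{d^2\mathbf j-c^2\mathbf k}{\sqrt{c^4+d^4}} .$$

By Lemma 5.2(c), $(vu)^2=\pm zh$, where $z$ is a pure quaternion of norm one proportional to $\operatorname{Im}h$. Comparing the squares of the real parts gives
$$\left(\frac{2d^6}{c^4+d^4}-1\right)^2=1-c^2d^2 .$$
Put $w=c^2-d^2$. The equation becomes
$$(w^3-w^2+3w+1)^2=(3+w^2)(1+w^2)^2 ,$$
which simplifies to
$$(w^2-1)(w^3-w^2+3w-1)=0 .$$
Since $w^2-1=-4c^2d^2\ne0$, the second factor vanishes, and $w$ generates a copy of $E$.

Now set $I=\mathbf i$ and $J=2cd\,\mathbf j$. Then $I^2=-1$, $J^2=w^2-1$ and $IJ=-JI$, so $I$ and $J$ generate $A$ over $E$. Up to complex scalars, the generators $s,r,u,v$ are
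$$1+I,\qquad IJ,\qquad (1+w)I+J,\qquad (1-w)J-(1+w)IJ .$$
All four lie in $A$, which proves the lemma. ∎

## 6. What happens for manifolds?

Property FA need not pass to subgroups of finite index. For instance, by Lemma 4.1 each $\Gamma_n$ has a subgroup of index four that maps onto $\mathbb Z$. So Theorem 1.1 says nothing about the torsion-free subgroups of the $\Gamma_n$.

The proof itself stops working at two points if we replace $\mathcal O$ by a double cover branched along $\mathcal L$. First, the meridians no longer provide the fixed subtrees in which Lemma 3.2 chooses $p$ and $q$. Second, the preimage of a fiber is disconnected over half of the squares. The surface in Step 2 of Theorem 4.2 then need not be the preimage of a system of disjoint plane curves, so the quarter turn gives no contradiction.

We therefore leave open whether there are infinitely many closed arithmetic non-Haken 3-manifolds.
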